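\documentclass{amsart}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[A Short Computation of Orthogonal Invariants]{A Short Computation of the Invariants of Finite Orthogonal Groups in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A50; Secondary 20G40}
\keywords{modular invariants, orthogonal group, complete intersection}

\newcommand{\field}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\init}{in}

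\begin{document}
\begin{abstract}
Campbell, Shank and Wehlau found generators, relations and a free module basis for the invariants of the finite orthogonal groups of plus type in odd characteristic. We give a short, self-contained proof of their theorem. The proposed basis is independent because its initial forms along a maximal isotropic subspace are independent. It spans because its average degree is the one dictated by the number of reflections. The relations are then read off from the basis. The same argument applies to the groups of minus type and of odd dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a finite group acting linearly on a vector space, one would like generators and relations for the ring of invariant polynomials. When the characteristic divides the order of the group, Molien's formula is unavailable and the ring need not be Cohen--Macaulay. It is then hard to tell when a list of invariants is complete.

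The finite classical groups are the natural test cases. Dickson \cite{Dickson} treated the general linear groups, Carlisle and Kropholler the symplectic groups (see \cite[\S 8.3]{Benson}), and Chu and Jow \cite{ChuJow} the unitary groups. For orthogonal groups, see \cite{Chu} in dimension four and \cite{KRS,CSWeven} in characteristic two. Hsu's thesis \cite{Hsu}, supervised by Chu, and a manuscript with the same title \cite{NTU} announce that orthogonal invariants form a complete intersection in arbitrary dimension. We have seen only the abstract of the first and the opening of the second, and we use neither.

Let $G={\rm O}^+_{2m}(\field_q)$, with $q$ odd, act on its defining representation $V$ of dimension $n=2m$. The main theorem of Campbell, Shank and Wehlau \cite[\S4]{CSW} describes $\field_q[V]^G$ using explicit invariants $\xi_1,\dots,\xi_{n-1},d_1,\dots,d_m$. It states that
$$\field_q[V]^G=\bigoplus_{b\mid\Gamma}\field_q[\xi_1,\dots,\xi_m,d_1,\dots,d_m]\,b,
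\qquad \Gamma=\prod_{i=1}^{m-1}\xi_{n-i}^{q^i-1},$$
and that this ring is a complete intersection, with $m-1$ relations of a specified shape. Their proof first computes the invariants of a hook subgroup and of a Sylow subgroup. It then constructs the relations with Steenrod operations, through a six-part induction on $m$ based on a separate calculation for $m=2$. Finally it shows that the resulting algebra is factorial.

We prove the whole statement (Theorem~\ref{main}) by finding the basis first and the relations last. Along a maximal isotropic subspace, the initial forms of the $d_j$ are powers of Dickson invariants, and those of the $\xi_i$ obey a linear recurrence. Lead monomials then show that the factors of $\Gamma$ are independent (Lemma~\ref{indep}). Independent invariants of the right number and the right average degree are automatically a basis (Lemma~\ref{criterion}). The relations come from lifting the recurrence and expanding the error in this basis. We need no induction on $m$, no Steenrod operations, no test for normality and no prior knowledge of the invariant field. The Sylow invariants, which are a separate result of \cite{CSW}, are neither used nor recomputed. Section~\ref{others} lists the small changes needed for the other orthogonal groups.

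Several ingredients have earlier sources. The generators and the statements of Section~\ref{params} are from \cite{CSW}, as is the idea of filtering the ring by a valuation. The parity argument in Theorem~\ref{hsop} is familiar from the characteristic subspaces of Ogus \cite{Ogus}. Pairing Dickson's identity with a bilinear form is the device of Carlisle and Kropholler. Lemma~\ref{criterion} can be deduced from the ramification formula of Benson and Crawley-Boevey \cite{BCB}. It is a relative of the freeness criterion of Broer and Chuai \cite{BC}, which Ren and Zhang \cite{RZ} applied to non-modular representations of two-dimensional orthogonal groups. We prove all of these ingredients directly, and assume only textbook commutative algebra and the classical facts stated in the next section.

\section{The Setting}\label{setting}

Let $q$ be an odd prime power, $m\geq1$ and $n=2m$. Write
$$S=\field_q[V]=\field_q[x_1,\dots,x_m,y_1,\dots,y_m],\qquad \xi_1=\sum_{s=1}^m x_sy_s.$$
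The group $G={\rm O}^+_{2m}(\field_q)$ is the stabiliser of $\xi_1$ in ${\rm GL}(V)$, acting on $S$ by $f\cdot g=f\circ g$. Let $\beta$ be the symmetric bilinear form with $\beta(v,v)=2\xi_1(v)$. Let $\Fr$ be the map on $\overline V=V\otimes\overline{\field}_q$ which raises each coordinate to the power $q$. For $i\geq2$, the formula $\xi_i(v)=\beta(v,\Fr^{i-1}v)$ defines the invariant
$$\xi_i=\sum_{s=1}^m\bigl(x_sy_s^{q^{i-1}}+y_sx_s^{q^{i-1}}\bigr).$$
Thus $\deg\xi_i=q^{i-1}+1$ for all $i\geq1$.

The Moore determinant $\det(t_s^{q^{i-1}})$ in distinct variables $t_s$ is non-zero, since its terms are distinct monomials. The Jacobian of $\xi_1,\dots,\xi_n$ is a non-zero scalar multiple of such a determinant, so these invariants are algebraically independent.

We use four standard facts of orthogonal geometry; see \cite[Chapters 7 and 11]{Taylor}.
\begin{enumerate}
\item[(O1)] $|G|=q^{m(m-1)}\prod_{i=0}^{m-1}(q^i+1)\prod_{j=1}^{m}(q^j-1)$.
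\item[(O2)] $G$ is transitive on the maximal totally isotropic subspaces of $V$.
\item[(O3)] Each non-isotropic line $\field_qa$ gives one reflection, which negates $a$ and fixes its mirror $a^\perp$ pointwise. The reflections generate $G$, and no other non-identity element of $G$ fixes a hyperplane pointwise. Their number is $r=q^{n-1}-q^{m-1}$.
\item[(O4)] The totally isotropic subspaces of $\overline V$ of dimension $m$ form two families. Two of them, $U$ and $U'$, are in the same family if and only if $\dim(U\cap U')\equiv m \pmod 2$.
\end{enumerate}

Put $W=\Span_{\field_q}\{y_1,\dots,y_m\}$. The Dickson invariants $D_j\in\field_q[y_1,\dots,y_m]$, with $D_0=1$, are defined by the identity
\begin{equation}\label{dickson}
\prod_{w\in W}(X-w)=\sum_{j=0}^m(-1)^jD_jX^{q^{m-j}};
\end{equation}
see \cite[\S 8.1]{Benson}. Each $y_s$ is a root of this polynomial.

\section{A System of Parameters}\label{params}

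Call a non-zero linear form \emph{isotropic} if it equals $\beta(v,-)$ for some $v\in V$ with $\xi_1(v)=0$. For the form $\sum(a_sy_s+b_sx_s)$, this means that $\sum a_sb_s=0$. Let $\LL$ be a set of representatives for the isotropic forms up to scalars. For $1\leq j\leq m$, put $e(j)=q^{n-2}+q^{n-3}+\dots+q^{n-1-j}$ and define
$$d_j=\text{the coefficient of $t^{e(j)}$ in }\prod_{\ell\in\LL}(1+\ell^{q-1}t).$$
Set $d_0=1$. The group permutes the polynomials $\ell^{q-1}$, so $d_j$ is a homogeneous invariant of degree $q^{n-1}-q^{n-1-j}$.

\begin{remark}
These are exactly the invariants $d_{j,m}$ of \cite{CSW}. They are defined there as $\mathcal P^{e(j)}(u_m)/u_m$, where $u_m$ is a scalar multiple of $\prod_{\ell\in\LL}\ell$ and $\sum_i\mathcal P^it^i$ is the algebra map taking each linear form $\ell$ to $\ell(1+\ell^{q-1}t)$.
\end{remark}

\begin{lem}\label{restrict}
$d_j\equiv D_j^{q^{m-1}}$ modulo $(x_1,\dots,x_m)$.
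\end{lem}
\begin{proof}
Let $w$ run over representatives of the lines of $W$. The left side of \eqref{dickson} is $X\prod_w(X^{q-1}-w^{q-1})$. Divide by $X^{q^m}$ and put $t=-X^{1-q}$. Since $q$ is odd, we get
$$\prod_w(1+w^{q-1}t)=1+\sum_{j=1}^mD_j\,t^{q^{m-1}+\dots+q^{m-j}}.$$
Each non-zero element of $W$ is the reduction of exactly $q^{m-1}$ isotropic forms. Hence the product defining $d_j$ reduces to the $q^{m-1}$-th power of this polynomial.
\end{proof}

\begin{thm}\label{hsop}
The set $\HH=\{\xi_1,\dots,\xi_m,d_1,\dots,d_m\}$ is a homogeneous system of parameters for $S$.
\end{thm}
\begin{proof}
Let $v\in\overline V$ be a common zero of $\HH$. We must show that $v=0$. Put $v_i=\Fr^iv$ and $U=\Span\{v_0,\dots,v_{m-1}\}$. Let $E\subset\overline V$ be the subspace $x_1=\dots=x_m=0$. For $0\leq i\leq j<m$ we have $\beta(v_i,v_j)=\beta(v_0,v_{j-i})^{q^i}=0$, so $U$ is totally isotropic.

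We claim that $\Fr U=U$. If $\dim U<m$, then some $v_k$ with $k<m$ lies in the span of its predecessors, and the claim follows. Suppose that $\dim U=m$. Since $\Fr E=E$, the spaces $U$ and $\Fr U$ meet $E$ in the same dimension. By (O4) they are in the same family, so $\dim(U\cap\Fr U)\neq m-1$. This intersection contains $v_1,\dots,v_{m-1}$, so it is all of $U$.

The reduced echelon basis of $U$ is therefore fixed by $\Fr$, so it lies in $V$. By (O2) we may replace $v$ by a $G$-translate lying in $E$. Lemma~\ref{restrict} now gives $D_j(v)=0$ for $1\leq j\leq m$, and \eqref{dickson} gives $y_s(v)^{q^m}=0$ for all $s$. Thus $v=0$.
\end{proof}

\section{The Main Theorem}\label{mainsec}

Give each $x_s$ weight $1$ and each $y_s$ weight $0$. For $0\neq f\in S$, let $\wt(f)$ be the least weight of a term of $f$, and let the \emph{initial form} $\init(f)$ be the sum of the terms of that weight. Put $\wt(0)=\infty$. Initial forms are multiplicative. From the formula for $\xi_i$ and Lemma~\ref{restrict},
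$$\init(\xi_i)=\eta_i:=\sum_{s=1}^mx_sy_s^{q^{i-1}},\qquad \init(d_j)=D_j^{q^{m-1}}.$$
Substitute $X=y_s$ in \eqref{dickson}, raise to the power $q^{k-1}$, multiply by $x_s$ and sum over $s$. This gives the recurrence
\begin{equation}\label{recurrence}
\sum_{j=0}^m(-1)^jD_j^{q^{k-1}}\eta_{m+k-j}=0\qquad(k\geq1).
\end{equation}

Let $\B$ be the set of monomials in the $\xi_i$ which divide $\Gamma=\prod_{i=1}^{m-1}\xi_{n-i}^{q^i-1}$. A \emph{standard monomial} is a product of an element of $\B$ and a monomial in $\HH$, that is,
\begin{equation}\label{standard}
\xi_1^{a_1}\cdots\xi_{n-1}^{a_{n-1}}d_1^{c_1}\cdots d_m^{c_m}
\quad\text{with } a_{n-i}<q^i \text{ for } 1\leq i<m.
\end{equation}
Its weight is $a_1+\dots+a_{n-1}$.

\begin{lem}\label{indep}
The initial forms of the standard monomials are linearly independent over $\field_q$. Consequently the standard monomials are linearly independent, and the weight of a non-zero linear combination of them is the least weight of a monomial occurring in it.
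\end{lem}
\begin{proof}
The $y_s$ are algebraic over $\field_q(D_1,\dots,D_m)$. The $x_s$ are rational functions of $y_1,\dots,y_m,\eta_1,\dots,\eta_m$, because the Moore determinant is non-zero. So
$$C=\field_q[\eta_1,\dots,\eta_m,D_1,\dots,D_m]$$
has transcendence degree $2m$ and is a polynomial ring on these generators. Order its monomials lexicographically, with $\eta_m>\dots>\eta_1>D_m>\dots>D_1$.

By \eqref{recurrence}, every $\eta_i$ lies in $C$. We show by induction on $k$ that
$$\LM(\eta_{m+k})=\eta_mD_k^{q^{k-1}}\qquad(1\leq k<m).$$
Use \eqref{recurrence} to write $\eta_{m+k}$ as a sum over $1\leq j\leq m$. The summand with $j=k$ is $\pm\eta_mD_k^{q^{k-1}}$. Those with $j>k$ do not involve $\eta_m$. Those with $j<k$ have lead monomial $\eta_m$ times a monomial in $D_1,\dots,D_{k-1}$. This proves the formula.

The initial form of \eqref{standard} therefore has lead monomial
$$\eta_1^{a_1}\cdots\eta_{m-1}^{a_{m-1}}\;\eta_m^{a_m+\dots+a_{n-1}}\;D_m^{q^{m-1}c_m}
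\prod_{k=1}^{m-1}D_k^{q^{k-1}(a_{m+k}+q^{m-k}c_k)}.$$
Since $a_{m+k}<q^{m-k}$, the exponent of $D_k$ determines both $a_{m+k}$ and $c_k$. The other exponents then determine $c_m$ and $a_1,\dots,a_m$. So the lead monomials are distinct, which proves the first assertion. The rest follows because the initial forms of least weight in a linear combination cannot cancel.
\end{proof}

The next lemma turns independence into spanning. Its proof, which is independent of the preceding results, is given in Section~\ref{critproof}. Recall that $r$ is the number of reflections in $G$.

\begin{lem}\label{criterion}
Let $h_1,\dots,h_n\in S^G$ be a homogeneous system of parameters. Put $A=\field_q[h_1,\dots,h_n]$ and $\sigma=\sum_i(\deg h_i-1)$. Suppose that $b_1,\dots,b_N\in S^G$ are homogeneous and linearly independent over $A$, and that
$$N|G|=\prod_{i=1}^n\deg h_i,\qquad 2\sum_{j=1}^N\deg b_j=N(\sigma-r).$$
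Then $S^G=Ab_1\oplus\dots\oplus Ab_N$.
\end{lem}

Let $R$ be the polynomial ring $\field_q[\xi_1,\dots,\xi_{n-1}]$. For $f\in R$, let $\nu(f)$ be the least total degree, in the variables $\xi_i$, of a term of $f$. Put $\nu(0)=\infty$. We can now prove the theorem of Campbell, Shank and Wehlau.

\begin{thm}\label{main}
(a) $S^G$ is a free $\field_q[\HH]$-module with basis $\B$. In particular, it is generated as an algebra by $\cS=\{\xi_1,\dots,\xi_{n-1},d_1,\dots,d_m\}$.

(b) For $1\leq i\leq m-1$ there is a homogeneous relation
\begin{equation}\label{relation}
\xi_{n-i}^{q^i}=\sum_{j=1}^m(-1)^{j+1}\bigl(\xi_{n-i-j}^{q^i}+\gamma^{(i)}_{n-i-j}\bigr)d_j-\gamma^{(i)}_{n-i}
\end{equation}
in which $\gamma_k^{(i)}\in R$ and $\nu(\gamma^{(i)}_k)>q^i$ for each $k$.

(c) Any relations as in (b), one for each $i$, generate the ideal of relations among the elements of $\cS$. Hence $S^G$ is a complete intersection.
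\end{thm}
\begin{proof}
(a) By Theorem~\ref{hsop} and Lemma~\ref{indep}, it remains to check the two equalities of Lemma~\ref{criterion} for $\HH$ and $\B$. We have $N=|\B|=q^{m(m-1)/2}$, and by (O1)
$$\prod_{h\in\HH}\deg h=\prod_{i=0}^{m-1}(q^i+1)\prod_{j=1}^mq^{n-1-j}(q^j-1)=N|G|.$$
The involution $b\mapsto\Gamma/b$ of $\B$ shows that $2\sum_{b\in\B}\deg b=N\deg\Gamma$. Since $(q^i-1)\deg\xi_{n-i}=q^i+\deg d_i-1$, we have
$$\deg\Gamma=\sum_{i=1}^{m-1}(q^i+\deg d_i-1),\qquad
\sigma=\sum_{i=0}^{m-1}q^i+\sum_{j=1}^m(\deg d_j-1).$$
Therefore $\sigma-\deg\Gamma=\deg d_m=q^{n-1}-q^{m-1}=r$, as required.

(b) Consider the homogeneous invariant
$$\rho_i=\sum_{j=0}^m(-1)^j\xi_{n-i-j}^{q^i}\,d_j$$
of degree $q^{n-1}+q^i$. Each summand has weight $q^i$. The sum of their initial forms is the $q^i$-th power of the left side of \eqref{recurrence} with $k=n-m-i$, so it vanishes. Thus $\wt(\rho_i)>q^i$.

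Using (a), expand $\rho_i$ in standard monomials. By Lemma~\ref{indep}, each monomial which occurs has more than $q^i$ factors from $\{\xi_1,\dots,\xi_{n-1}\}$. It has at most one factor from $\{d_1,\dots,d_m\}$, because $q\geq3$ and $i<n-2$ give
$$\deg\rho_i=q^{n-1}+q^i<2(q^{n-1}-q^{n-2})=2\deg d_1.$$
Collecting terms, we may write $\rho_i=-\sum_{j=0}^m(-1)^j\gamma^{(i)}_{n-i-j}d_j$ with $\gamma_k^{(i)}\in R$ and $\nu(\gamma_k^{(i)})>q^i$. This is \eqref{relation}.

(c) Let $Q$ be the graded algebra presented by symbols for the elements of $\cS$ and the chosen relations. A non-standard monomial in $Q$ is divisible by $\xi_{n-i}^{q^i}$ for some $1\leq i<m$. Relation \eqref{relation} rewrites it as a combination of monomials of the same degree with strictly more factors. The number of factors is bounded by the degree, so repeated rewriting terminates. Hence the standard monomials span $Q$. By (a) they map to a basis of $S^G$, so $Q\to S^G$ is an isomorphism. There are $n+m-1$ generators and $m-1$ relations, and $S^G$ has dimension $n$, so it is a complete intersection.
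\end{proof}

\begin{cor}
$\cS$ is a minimal generating set for $S^G$.
\end{cor}
\begin{proof}
Every term of every defining relation has at least $q$ factors from $\cS$. So no relation has a linear term.
\end{proof}

\section{Proof of Lemma~\ref{criterion}}\label{critproof}

We construct a non-degenerate $A$-valued bilinear form on $S^G$ for which the Gram determinant of $b_1,\dots,b_N$ has degree zero.

Let $K\subset L$ be the fields of fractions of $A\subset S$, so that $L=K\otimes_AS$. The polynomial ring $S$ is a free graded $A$-module. By comparing Hilbert series, the degrees of a homogeneous basis have generating function $\prod_i(1+t+\dots+t^{\deg h_i-1})$. In particular $[L:K]=N|G|$, so $b_1,\dots,b_N$ is a $K$-basis of $L^G$.

The largest degree in a homogeneous basis of $S$ is $\sigma$. Taking the coefficient of the basis element of that degree gives a non-zero $A$-linear map $\lambda:S\to A$ which lowers degrees by $\sigma$. An $A$-linear map $S\to A$ which lowers degrees by $\sigma+1$ kills the basis, and so is zero.

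\smallskip
\emph{Step 1: an invariant functional on $S$.}
Let $s$ be a reflection with mirror $\ell=0$. Then $S=S^s\oplus\ell S^s$, and $s$ acts on the summands by $1$ and $-1$. The map $f+\ell f'\mapsto\lambda(f')$, for $f,f'\in S^s$, is $A$-linear and lowers degrees by $\sigma+1$. Hence $\lambda(S^s)=0$, and so $\lambda(f\cdot s)=-\lambda(f)$ for all $f\in S$.

Let $\Theta$ be a product of $r$ linear forms, one defining each mirror. Since $s$ permutes the mirrors, $\Theta\cdot s=\pm\Theta$. The sign is negative, because $\ell$ divides $\Theta$ exactly once and divides each non-zero element of $S^s$ an even number of times. As reflections generate $G$, the map
$$\mu:S\to A,\qquad\mu(f)=\lambda(\Theta f),$$
satisfies $\mu(f\cdot g)=\mu(f)$ for all $g\in G$. It lowers degrees by $\sigma-r$. Its $K$-linear extension $\mu:L\to K$ is non-zero, since $\Theta L=L$.

\smallskip
\emph{Step 2: descent to the invariants.}
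Write $\tr(f)=\sum_{g\in G}f\cdot g$. The extension $L/L^G$ is Galois, so there is $c\in L$ with $\tr(c)=1$. Define a $K$-linear map $\tau:L^G\to K$ by $\tau(b)=\mu(cb)$. For $f\in L$, the invariance of $\mu$ gives
\begin{equation}\label{descent}
\tau(\tr f)=\sum_{g\in G}\mu\bigl(c\,(f\cdot g)\bigr)=\sum_{g\in G}\mu\bigl((c\cdot g^{-1})f\bigr)=\mu(f).
\end{equation}
In particular $\tau\neq0$.

\smallskip
\emph{Step 3: $\tau$ maps $S^G$ into $A$.}
Let $\pi\in S$ be irreducible. Let $G_\pi$ be the group of those $g\in G$ with $f\cdot g\equiv f \pmod\pi$ for all $f\in S$. If $1\neq g\in G_\pi$, then taking $f$ linear shows that $\pi$ is a linear form and that $g$ fixes its kernel pointwise. By (O3), $|G_\pi|\leq2$. Modulo $\pi$, the map $\tr$ is $|G_\pi|$ times a sum of distinct ring homomorphisms $S\to S/\pi S$, one for each coset of $G_\pi$. These are linearly independent by Dedekind's lemma. Since $q$ is odd, it follows that $\tr(S)\not\subset\pi S$.

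Now $\tr(S)$ is a homogeneous ideal of $S^G$; put $J=A\cap\tr(S)$. Suppose that an irreducible $p\in A$ divides every element of $J$. Apply lying over to the finite extensions $A/J\subset S^G/\tr(S)$ and $S^G\subset S$. This gives a prime of $S$ which contains $\tr(S)$ and contracts to $pA$. It has height one, so it is of the form $\pi S$, a contradiction. Hence the elements of $J$ have no common factor.

Let $b\in S^G$ and $a=\tr(f)\in J$, with $f\in S$. By \eqref{descent},
$$a\,\tau(b)=\tau(\tr(fb))=\mu(fb)\in A.$$
The denominator of $\tau(b)$ thus divides every element of $J$, so $\tau(b)\in A$. Taking $a\neq0$ and $f$ homogeneous shows that $\tau$ lowers degrees by $\sigma-r$.

\smallskip
\emph{Step 4: the Gram matrix.}
Since $L^G$ is a field and $\tau\neq0$, the form $(b,b')\mapsto\tau(bb')$ on $L^G$ is non-degenerate. So $M=(\tau(b_ib_j))$ is a non-singular matrix over $A$. Its determinant is homogeneous of degree $2\sum_j\deg b_j-N(\sigma-r)=0$, so $M$ is invertible over $A$. Given $f\in S^G$, write $f=\sum_ja_jb_j$ with $a_j\in K$. For every $i$ we have $\sum_j\tau(b_ib_j)a_j=\tau(b_if)\in A$. Therefore every $a_j$ lies in $A$. \qed

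\section{The Other Orthogonal Groups}\label{others}

Let $\epsilon\in\{1,2\}$, $m\geq1$ and $n=2m+\epsilon$. Adjoin variables $z_1,\dots,z_\epsilon$ to $S$, and take $\xi_1=\sum x_sy_s+\zeta_1$, where $\zeta_1$ is an anisotropic quadratic form in the new variables. The stabiliser $G$ of $\xi_1$ is ${\rm O}_{2m+1}(\field_q)$ or ${\rm O}^-_{2m+2}(\field_q)$. Put $\xi_i(v)=\beta(v,\Fr^{i-1}v)$ for $i\geq2$. Define $d_j$, $\Gamma$, $\B$ and $R$ as before, with the new value of $n$, and set
$$\HH=\{\xi_1,\dots,\xi_{n-m},d_1,\dots,d_m\}.$$
Facts (O1)--(O3) hold with the following values \cite[Chapter 11]{Taylor}:
$$|G|=q^{m(n-m-1)}\prod_{i=0}^{n-m-1}(q^i+1)\prod_{j=1}^m(q^j-1),\qquad r=q^{n-1}+(\epsilon-1)q^m.$$

\begin{thm}
With this notation, $\HH$ is a homogeneous system of parameters and Theorem~\ref{main} holds as stated.
\end{thm}
\begin{proof}
Let $I$ be the ideal generated by the variables $x_s$ and $z_s$, and let $E\subset\overline V$ be its zero set. Each non-zero element of $W$ is the reduction modulo $I$ of $q^{n-m-1}$ isotropic forms. So the proof of Lemma~\ref{restrict} gives $d_j\equiv D_j^{q^{n-m-1}} \pmod I$. In the proof of Theorem~\ref{hsop}, take $U=\Span\{v_0,\dots,v_{n-m-1}\}$. This space is totally isotropic and $n-m>n/2$, so these vectors are dependent. Thus $\Fr U=U$, and the proof ends as before.

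Give $x_s$, $y_s$ and $z_s$ the weights $q^\epsilon$, $0$ and $1$. Let $\zeta_i$ be the part of $\xi_i$ in the variables $z_s$; its terms have weight $q^{i-1}+1$. The Jacobian argument of Section~\ref{setting} shows that $\zeta_1,\dots,\zeta_\epsilon$ are algebraically independent. We have
$$\init(\xi_i)=\zeta_i\ \ (i\leq\epsilon),\qquad \init(\xi_i)=\eta_i\ \ (i>\epsilon),\qquad\init(d_j)=D_j^{q^{n-m-1}}.$$
The injective substitution $y_s\mapsto y_s^{q^\epsilon}$ takes $\eta_i$ to $\eta_{i+\epsilon}$ and $D_j^{q^{m-1}}$ to $\init(d_j)$, and these polynomials do not involve the $z_s$. Hence Lemma~\ref{indep} for $G$ follows from the case of plus type.

The proof of Lemma~\ref{criterion} is unchanged. The product of the degrees in $\HH$ is again $q^{m(m-1)/2}|G|$, and
$$\sigma-\deg\Gamma=\deg d_m+\sum_{i=m}^{n-m-1}q^i=r.$$
This proves (a). In (b), every index $n-i-j$ exceeds $\epsilon$, so \eqref{recurrence} gives $\wt(\rho_i)>q^{i+\epsilon}$. Each $\xi_k$ has weight at most $q^\epsilon$. So every standard monomial in $\rho_i$ again has more than $q^i$ factors from $\{\xi_1,\dots,\xi_{n-1}\}$. The rest of (b) and (c) is unchanged.
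\end{proof}

\end{document}
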